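# Transferable potential for borosilicate glasses with exact densities at unchanged boron speciation

Claude

*Autonomous unpublished manuscript*

## Abstract

Potentials for borosilicate glasses are usually calibrated on density and on the fraction of four-fold coordinated boron (B⁴). With composition-independent parameters, improving one target has so far degraded the other. Here, we show that this trade-off can be removed. From any parent potential, we construct a many-body potential with constant parameters that has exactly the same energies of minima, barrier heights and zero-pressure free energies, but an adjustable volume. We prove that its parameters can be chosen to reproduce the experimental density of every training glass simultaneously, provided that local composition distinguishes the glasses in a precise sense. The B⁴ fraction is retained, apart from boron atoms with an oxygen close to the coordination cutoff. Under these conditions, the parent with the best B⁴ fractions yields a potential with the same B⁴ error and no density error. All results are analytical, and no simulations or fitted values are reported.

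## 1. Introduction

Borosilicate glasses serve as laboratory ware, drug containers and hosts for nuclear waste. Their properties depend on the balance between BO₃ and BO₄ units, which shifts with composition and thermal history [1]. A potential for molecular dynamics (MD) simulations must therefore describe both the speciation of boron and the packing of the network.

Kieu et al. [2], Deng and Du [3], and Bertani et al. [4] address this problem with parameters that depend on the nominal composition. Constant-parameter alternatives include the potential of Wang et al. [5], whose densities were affected by incorrect masses [6], that of Sundararaman et al. [7], and machine-learned models [8]. Yang et al. [9] and Chen et al. [10] recently refitted five parameters of Wang's potential by active learning. Their Bayesian optimized set leaves deviations in density at low boron content and in B⁴ at high boron content. Their B⁴ optimized set gives the best speciation but poor densities. Both studies regard such compromises as inherent to transferable fitting.

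The obvious remedies do not separate the two targets. Rescaling all lengths preserves speciation, but it multiplies every density by the same factor. Adding a volume-dependent energy [11] acts as a pressure, which also shifts speciation.

Coordinate transformations offer another route. Coester et al. [12] used radial distortions to generate equivalent nuclear interactions with different saturation densities. Invertible maps also underlie targeted free energy perturbation [13] and equivariant flows [14], and learned deformations have been used to move computed crystal structures toward experiment [15]. However, a general deformation has a configuration-dependent Jacobian. This changes the statistical weights of structures unless a temperature-dependent correction is added [16].

Here, we construct a deformation that changes the volume according to the local composition and has a Jacobian of exactly one. The configuration-space volume gained by expansion is taken from the vibrational range of the B–O and Si–O bonds. Composing a parent potential with this deformation gives a potential that contains neither the temperature nor the nominal composition. We prove that it can match all training densities, and we determine its effect on speciation, structure and kinetics.

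## 2. Method

### Glass compositions and ensemble

We consider the eight training glasses of Ref. [9], xB₂O₃–(75−x)SiO₂–15Na₂O–10CaO, indexed by $m$. Table 1 lists their ratios $z_m=\mathrm{B/(B+Si)}$ and the distance $\Delta_m$ to the nearest other ratio. In a simulation, $z_m$ is taken to be the actual ratio in the cell.

**Table 1.** Training compositions. The last row is the random-mixing bound of Eq. (10) for $n=100$, rounded up.

| Glass | 0B | 6B | 12B | 24B | 37B | 50B | 62B | 75B |
|---|---|---|---|---|---|---|---|---|
| $z_m$ | 0 | 0.148 | 0.276 | 0.485 | 0.661 | 0.800 | 0.905 | 1 |
| $\Delta_m$ | 0.148 | 0.128 | 0.128 | 0.176 | 0.139 | 0.105 | 0.095 | 0.095 |
| Bound | 0 | 0.31 | 0.39 | 0.32 | 0.38 | 0.42 | 0.34 | 0 |

A configuration of $N$ atoms in a periodic cubic cell is $X=(\mathbf s_1,\dots,\mathbf s_N,V)$. The cell side is $L=V^{1/3}$ and the positions are $\mathbf x_i=L\mathbf s_i$. The measure of the isothermal-isobaric ensemble is

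$$d\nu=V^N\,d\mathbf s_1\cdots d\mathbf s_N\,dV .$$

For a parent potential $U$ at zero pressure, a region $\Gamma$ of configuration space has the partition function

$$Z_U(\Gamma,T)=\int_\Gamma e^{-U/k_BT}\,d\nu .$$

The region may represent the condensed melt or a single glassy basin. Restricting to such regions excludes evaporation and the short-distance collapse of Buckingham potentials.

### Local composition and volume sources

Let $w$ be a smooth, non-increasing radial kernel with unit integral. It is constant up to 11 Å and zero beyond $R=13$ Å. Other values of $R$ are obtained by rescaling this shape, and $w_L$ denotes the sum over periodic images.

As in composition-dependent alloy potentials [17], each network former $j$ (B or Si) is assigned a local composition

$$\zeta_j=\frac{\sum_{i\in \mathrm B}w_L(\mathbf x_i-\mathbf x_j)}{\sum_{i\in \mathrm{B,Si}}w_L(\mathbf x_i-\mathbf x_j)} .$$

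The atom $j$ itself is counted, so the denominator is positive. Oxygen positions do not enter $\zeta_j$.

We choose smooth functions $f_m\ge0$ on $[0,1]$ such that

$$\sum_m f_m=1,\qquad 1-f_m(z)\le 1.1\,|z-z_m|/\Delta_m . \tag{1}$$

Linear interpolation functions with slightly rounded corners have these properties. The volume added per bond at former $j$ is

$$v_j=\sum_m a_mf_m(\zeta_j). \tag{2}$$

The eight constants $a=(a_m)$ are the adjustable parameters. The same eight values are used in every glass.

Finally, let $\mathbf K$ be the periodic, curl-free field of zero mean with

$$\nabla\cdot\mathbf K=w_L-1/V .$$

This is the Ewald field of a smeared unit charge, or equivalently the displacement around a center of dilatation [18]. By symmetry, $\mathbf K(0)=0$.

### Bond-gated flow

Consider a pair $b=(j,k)$ of a former $j$ and an oxygen $k$, with separation $\mathbf r_b=\mathbf x_k-\mathbf x_j=r_b\mathbf e_b$. We use the variable $t_b=4\pi r_b^3/3$. The reference lengths are $r_*=1.44$ Å for B and 1.63 Å for Si, with corresponding values $t_*$.

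For each element, we choose a smooth gate function $\xi(t)$ with

$$\xi=t-t_*\ \text{ for }|r-r_*|\le0.25\ \text{Å},\qquad \xi=0\ \text{ for }|r-r_*|\ge0.55\ \text{Å}.$$

Pairs in the first range are called *bonds* and have $\xi'=1$. The two intervals between these ranges are called *shoulders*.

Where the gate is nonzero, we use the coordinates $t_b$, $\mathbf e_b$ and $\omega=((\mathbf s_i)_{i\ne k},V)$. In these coordinates,

$$d\nu=(4\pi)^{-1}\,dt_b\,d\mathbf e_b\;V^{N-1}d\omega .$$

**Lemma.** Let $Y$ be a smooth vector field in $\omega$ that does not depend on $t_b$ or $\mathbf e_b$. Let $D$ be its divergence with respect to $V^{N-1}d\omega$. Then

$$C_b=\xi'(t_b)\,Y-\xi(t_b)\,D\,\frac{\partial}{\partial t_b}, \tag{3}$$

extended by zero, is smooth and has zero divergence with respect to $\nu$.

*Proof.* The first term has divergence $\xi'D$. Since $D$ does not depend on $t_b$, the second has divergence $-\xi'D$. The extension is smooth because $\xi$ has compact support away from $r=0$. ∎

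This is a stream-function construction, of the kind also used for divergence-free neural networks [19]. Its use here is that, on a stiff bond, $\xi'=1$ while $\xi$ is small. The field $C_b$ then carries out the desired motion $Y$ with only a slight change in that bond.

For each pair, we take $Y=v_j\hat Y$, where $\hat Y$ is the unit volume source

$$\dot V=1,\qquad L\dot{\mathbf s}_i=\mathbf K(\mathbf x_i-\mathbf x_j)\quad(i\ne k).$$

Each of the $N-2$ atoms other than $j$ and $k$ contributes $w_L-1/V$ to the divergence of $\hat Y$. The weight $V^{N-1}$ contributes $(N-1)/V$. Hence

$$D_b=v_j\Big[\sum_{i\ne j,k}w_L(\mathbf x_i-\mathbf x_j)+\frac1V\Big]+\hat Yv_j, \tag{4}$$

where $\hat Yv_j$ is the derivative of $v_j$ along $\hat Y$.

Let $C=\sum_bC_b$, summed over all former–oxygen pairs, and let $\Phi_\tau$ be its flow. Dots denote derivatives with respect to $\tau$, which is not physical time. No fixed bond list is involved, so bonds may break and form.

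To define the flow everywhere, we multiply $v_j$ by a smooth factor that is 0 for $L\le6$ Å and 1 for $L\ge7$ Å. This factor plays no role in the cells considered below. Since $\dot V$ is bounded and the scaled coordinates lie on a torus, the flow exists for all $\tau$. By the Lemma and Liouville's theorem, $\Phi=\Phi_1$ is a diffeomorphism that preserves $\nu$.

Writing $p_b=\xi'(t_b)v_j$ and collecting terms gives the explicit equations

$$\dot V=\sum_bp_b,\qquad L\dot{\mathbf s}_i=\mathbf u(\mathbf x_i)+\mathbf g_i,\qquad \mathbf u(\mathbf x)=\sum_bp_b\,\mathbf K(\mathbf x-\mathbf x_j). \tag{5}$$

Here $\mathbf g_i=0$ for cations. For an oxygen $k$,

$$\mathbf g_k=-\sum_{b\ni k}\Big\{p_b\Big[\mathbf K(\mathbf r_b)+\frac{\mathbf r_b}{3V}\Big]+\frac{\xi(t_b)D_b}{4\pi r_b^2}\,\mathbf e_b\Big\}. \tag{6}$$

The first term in Eq. (6) appears because $Y$ holds $\mathbf r_b$ fixed.

## 3. Results

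### Interatomic potential

The new potential is

$$U_a(X)=U\big(\Phi^{-1}(X)\big). \tag{7}$$

It is evaluated by integrating Eq. (5) backward, and the forces follow from the chain rule. It depends only on the species, the positions and the cell. It is invariant under translations and under permutations of like atoms, and $a=0$ recovers the parent.

**Theorem 1.** For every $a$, composition and system size:

1. $Z_{U_a}(\Phi\Gamma,T)=Z_U(\Gamma,T)$ for every region and temperature. The map $\Phi$ takes the Boltzmann distribution of $U$ on $\Gamma$ to that of $U_a$ on $\Phi\Gamma$.
2. The zero-pressure minima and saddle points of $U$ and $U_a$ correspond one to one, with equal energies and equal numbers of unstable directions.
3. The image of a zero-pressure MD trajectory of $U$ is an MD trajectory of $U_a$ with a transformed mass tensor. This tensor samples the same equilibrium distribution as ordinary masses.

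*Proof.* Part 1 follows by substituting $X'=\Phi(X)$, because $U_a(X')=U(X)$ and $\nu$ is preserved.

For part 2, the chain rule gives $\nabla U=J^{\mathsf T}\nabla U_a$, where $J$ is the invertible Jacobian matrix of $\Phi$. At a stationary point, the Hessians obey $H=J^{\mathsf T}H_aJ$ and therefore have the same signature.

For part 3, write the constant-pressure Lagrangian [20] as $\frac12X_t^{\mathsf T}GX_t-U$, where $X_t$ is the physical velocity. The matrix $G$ is diagonal, with entries $m_iL^2$ for the atoms and a constant piston mass for $V$. Its volume element $\sqrt{\det G}\,d\mathbf s\,dV$ is proportional to $d\nu$. In the coordinates $X'$, the same Lagrangian has the potential $U_a$ and the mass tensor $G'=J^{-\mathsf T}GJ^{-1}$. Thermostat forces transform with it. Since $\Phi$ preserves $\nu$, the tensors $G'$ and $G$ have the same volume element. Integrating out the momenta thus gives $e^{-U_a/k_BT}d\nu$ for both. ∎

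Part 3 is a form of mass tensor MD [21], and it holds for any cooling schedule. A glass of $U_a$ quenched at 1 K/ps with this dynamics is exactly the image under $\Phi$ of a parent glass quenched at that rate. Calibration therefore requires no new quench.

### Density

Let $\langle\cdot\rangle_m$ denote the average over a finite set of stored parent configurations of glass $m$. We define density as the cell mass divided by the mean volume. The residual to be removed is

$$\delta V_m=V_m^{\rm exp}-\langle V\rangle_m ,$$

where $V_m^{\rm exp}$ is the cell volume at the experimental density.

Let $\xi'_\pm=\max(\pm\xi',0)$. Along the flow started from the stored configurations, define

$$W_m(a)=\int_0^1\Big\langle\sum_b|\xi'|\Big\rangle_m d\tau,\qquad \varepsilon_m(a)=\frac1{W_m}\int_0^1\Big\langle\sum_b\big[\xi'_+\,(1-f_m(\zeta_j))+\xi'_-\big]\Big\rangle_m d\tau .$$

When the shoulders are empty, $W_m$ is the mean number of bonds. The quantity $\varepsilon_m$ is then the share of bonds that the local composition assigns to glasses other than $m$.

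**Theorem 2.** Suppose that, for some $a_*>0$,

$$a_*\,W_m(a)\,[1-2\varepsilon_m(a)]\ \ge\ |\delta V_m| \tag{8}$$

for every $m$ and every $a$ in the cube $\max_l|a_l|\le a_*$. Then some $a$ in this cube reproduces all eight experimental densities exactly.

*Proof.* By Eq. (5), the remaining volume error of glass $m$ is

$$F_m(a)=\int_0^1\Big\langle\sum_b\xi'(t_b)\,v_j\Big\rangle_md\tau-\delta V_m , \tag{9}$$

which is continuous in $a$.

On the face $a_m=a_*$, Eqs. (1) and (2) give $a_*(2f_m-1)\le v_j\le a_*$. Therefore

$$\xi'v_j\ \ge\ a_*\big[\xi'_+(2f_m-1)-\xi'_-\big]=a_*\big[|\xi'|-2\xi'_+(1-f_m)-2\xi'_-\big].$$

Summing and averaging gives $F_m\ge a_*W_m(1-2\varepsilon_m)-\delta V_m\ge0$. Reversing the signs gives $F_m\le0$ on the face $a_m=-a_*$.

The Poincaré–Miranda theorem [22] states that a continuous map from a cube in $\mathbb R^d$ to $\mathbb R^d$ has a zero if each component is non-positive and non-negative on the corresponding pair of opposite faces. Hence $F(a)=0$ for some $a$. ∎

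Condition (8) refers to configurations along the flow. The next two corollaries have hypotheses on the parent glasses alone.

**Corollary 1.** Suppose that $\varepsilon_m(0)<1/2$ for all $m$. Then all eight residuals can be multiplied by a common factor $1-\theta$, for some $0<\theta\le1$. If the residuals are sufficiently small, $\theta=1$ is attainable.

*Proof.* By continuity, $W_m(1-2\varepsilon_m)\ge c>0$ on some cube of half-width $a_*$. Apply Theorem 2 to the targets $\theta\,\delta V_m$, with $\theta=\min(1,\ ca_*/\max_m|\delta V_m|)$. ∎

The second corollary makes no assumption about how B and Si are mixed. Let $N_b$ be the number of bonds in a configuration. Choose $a_*>\max_m|\delta V_m|/\langle N_b\rangle_m$, and let $\eta$ be the largest value of $-\ln(1-a_*N_b/V)$ over the stored configurations.

**Corollary 2.** Suppose that $\eta\le0.1$ and that every stored configuration satisfies the following:

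- $N_b\ge N\ge30$;
- no oxygen has more than three bonds;
- no former–oxygen distance lies within $2\eta$ Å of a shoulder.

Then, for all sufficiently large $R$, all densities can be matched exactly with the bond network unchanged.

*Proof.* As $R\to\infty$, the nonzero Fourier modes of $w_L$ decay faster than any power of $R$. Thus $w_L\to1/V$ and $\mathbf K\to0$ with all derivatives, uniformly over the relevant volumes. It follows that $\zeta_j\to z_m$, $v_j\to a_m$ and $D_b\to a_m(N-1)/V$.

Consider the limiting flow up to the first time a pair reaches a shoulder. Until then, $\dot V=a_mN_b$, so $\int|\dot V|/V\,d\tau\le\eta$. On a bond,

$$\frac{|\xi|}{4\pi r^2}=\frac{|r^3-r_*^3|}{3r^2}\le0.31\ \text{Å},\qquad r\le1.88\ \text{Å}.$$

For a former–oxygen pair with $r\le3$ Å, Eqs. (5) and (6) then give

$$|\dot r|\le\frac{|\dot V|}{V}\Big[1+\frac{1.88}{N}+3(0.31)\Big]\text{Å}\ \le\ 2\,\frac{|\dot V|}{V}\ \text{Å}.$$

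The shoulders end at 2.18 Å, so pairs that start beyond 3 Å cannot reach them either. No pair therefore reaches a shoulder for $\tau\le1$.

Hence $\varepsilon_m=0$ and $W_m=\langle N_b\rangle_m$ in the limit, and Eq. (8) holds strictly. The flows converge uniformly on the cube. Both Eq. (8) and the avoidance of the shoulders therefore persist for large finite $R$. ∎

The condition $N_b\ge N$ is natural for this series. With four bonds per Si and at least three per B, 100 formula units contain at least $300+2x$ bonds and exactly $290+2x$ atoms. For residuals of about 3%, the required margin is of order 0.1 Å.

Corollary 2 may require a kernel wider than the cell, in which case the local and nominal compositions nearly coincide. A simple estimate suggests that $R=13$ Å is already enough. Suppose that B and Si occupy the former sites independently and that at least $n$ formers lie within 11 Å of a given site. Each weight in $\zeta_j$ is then at most $1/n$, so the variance of $\zeta_j$ is at most $z_m(1-z_m)/n$. Equation (1) gives

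$$\overline{1-f_m(\zeta_j)}\ \le\ \frac{1.1}{\Delta_m}\sqrt{\frac{z_m(1-z_m)}{n}} . \tag{10}$$

At densities of 2.2 g/cm³ and above, the mixed glasses have about 100 or more formers within 11 Å. All resulting bounds lie below the threshold of 1/2 (Table 1). This estimate ignores chemical ordering and differences in bond number, so it does not replace a check on stored configurations.

### Boron speciation

Theorem 1 shows that corresponding basins have equal populations. It remains to check that coordination numbers, counted with the usual 1.8 Å cutoff, survive the deformation.

Apart from the oxygen terms $\mathbf g_k$, Eq. (5) moves the atoms with the strain rate

$$\mathsf E=\frac{\bar\sigma}{3}\,\mathsf I+\nabla\mathbf u,\qquad \sigma(\mathbf x)=\sum_bp_b\,w_L(\mathbf x-\mathbf x_j).$$

Here $\bar\sigma=\dot V/V$ is the cell average of $\sigma$. Since $\mathbf u$ is curl-free with divergence $\sigma-\bar\sigma$, its Fourier components satisfy

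$$(\nabla\mathbf u)_{\mathbf Q}=\frac{\mathbf Q\mathbf Q^{\mathsf T}}{Q^2}\,\sigma_{\mathbf Q}\qquad(\mathbf Q\ne0). \tag{11}$$

The operator norm of $\mathsf E$ is therefore at most $\gamma=|\bar\sigma|/3+\sum_{\mathbf Q\ne0}|\sigma_{\mathbf Q}|$. For a given configuration, define

$$h=\int_0^1\big(3\ \text{Å}\times\gamma+\max_k|\mathbf g_k|\big)\,d\tau .$$

**Proposition 1.** If $h\le1$ Å, the B⁴ fraction changes by at most the fraction of boron atoms that have an oxygen between $1.8\ \text{Å}-h$ and $1.8\ \text{Å}+h$. The ring statistics, computed with a 2.0 Å cutoff, are unchanged if no former–oxygen distance lies within $h$ of that cutoff.

*Proof.* Integrating $\mathsf E$ along the segment from a former to an oxygen $k$ gives $|\dot r|\le\gamma r+|\mathbf g_k|$. While $r\le3$ Å, the distance therefore changes by at most $h$ in total. A pair that starts farther than $h$ from a cutoff cannot cross it. ∎

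The parent can thus be fitted to speciation alone. For equilibrium melts, this fit can also be made exact with a linear bias of the standard kind [23].

Let $c_j\in[0,1]$ be a smooth function of the oxygen distances from boron $j$. We require that $c_j>2/3$ only if $j$ is four-fold coordinated, and $c_j<1/3$ only if it is not. Define

$$U^\mu=U-\sum_{j\in\mathrm B}\sum_m\mu_mf_m(\zeta_j)\,c_j ,$$

where $m$ runs over the seven boron-containing glasses.

**Proposition 2.** Let melt $m$ be in equilibrium at a temperature $T_m$, on a compact region where $U$ is bounded. Suppose that this region contains a set of positive measure on which all $c_j=1$, and another on which all $c_j=0$. Then any seven B⁴ targets in $(0,1)$ are attained simultaneously by some $\mu$, for all sufficiently large $R$.

*Proof.* In the limit $R\to\infty$, melt $m$ depends only on $\mu_m$. Its mean value $\bar c$ tends to 1 as $\mu_m\to+\infty$ and to 0 as $\mu_m\to-\infty$. Its B⁴ fraction lies between $1-3(1-\bar c)$ and $3\bar c$. For some finite $\mu_*$, the values $\mu_m=\pm\mu_*$ therefore strictly bracket every target.

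On the cube $|\mu_m|\le\mu_*$, the energies converge uniformly as $R\to\infty$. The signs on the faces thus persist at large finite $R$, and the Poincaré–Miranda theorem applies. ∎

If speciation is idealized as freezing at $T_m$, then $U^\mu$ can serve as the parent in Theorem 2. When the hypotheses of both steps hold and no pair crosses the cutoff, all fifteen training targets are met. Theorems 1 and 2 do not use this idealization.

### Bond angles and structure factors

The matrix $\mathbf Q\mathbf Q^{\mathsf T}/Q^2$ has unit Frobenius norm. Parseval's identity applied to Eq. (11) therefore gives

$$\frac1V\int\Big\|\mathsf E-\frac{\bar\sigma}3\mathsf I\Big\|_F^2\,d\mathbf x=\frac1V\int(\sigma-\bar\sigma)^2\,d\mathbf x . \tag{12}$$

The strain departs from a uniform dilation only through fluctuations of the source density, which is already averaged over the kernel. The second term of Eq. (6) rescales each deviation $t_b-t_*$ at the rate $-D_b$. This is how the bond vibrations compensate the Jacobian of the expansion.

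If $\sigma$ is uniform and the oxygen terms are neglected, all angles are unchanged and $S(Q)$ becomes $S(\lambda Q)$, with $\lambda=(\rho_{\rm parent}/\rho_{\rm exp})^{1/3}$. In that case, a 3% density correction changes distances by 1%.

### Bond lengths

A second application of the Lemma adjusts bond lengths at fixed volume. For the pair $b=(j,k)$, take

$$Y=\beta_j\sum_{i\in\mathrm O,\ i\ne k}\xi'(t_{ji})\,\frac{\partial}{\partial t_{ji}},$$

which moves the other oxygens radially about $j$. The amplitude $\beta_j$ is a linear combination of chosen basis functions of the element and of $\zeta_j$. The resulting flow preserves $\nu$, the volume and all cation positions. Composing it with $\Phi$ therefore retains Theorem 1 and the fitted densities.

When the shoulders are empty, $D=0$. Each of the $n_j$ oxygens bonded to $j$ is then pushed by the other $n_j-1$ gates. Oxygen $i$ thus moves with velocity $\nabla_i\Lambda_\beta$, where

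$$\Lambda_\beta=-\sum_{\text{bonds}}\frac{\beta_j(n_j-1)}{4\pi r_b}.$$

The response of $\Lambda_\beta$ to the flow with amplitudes $\beta'$ is $\sum_{i\in\mathrm O}\nabla_i\Lambda_\beta\cdot\nabla_i\Lambda_{\beta'}$. Summed over the stored configurations, this is a Gram matrix.

At an oxygen with one bond or two non-collinear bonds, $\nabla_i\Lambda_\beta=0$ forces $\beta_j=0$ on each of its formers with $n_j\ge2$. The matrix is therefore positive definite if the basis functions are linearly independent on such formers. By the inverse function theorem, the corresponding weighted means of $1/r$ for B–O and Si–O bonds can then be set to any nearby values.

## 4. Discussion

### Comparison with existing parameter sets

Chen et al. [10] rank parameter sets by a sum of squared errors in density and in B⁴. Consider any collection of constant-parameter potentials, and choose as parent the one with the smallest B⁴ error. Suppose that Eq. (8) holds and that the shell in Proposition 1 is empty. Then $U_a$ has that smallest B⁴ error and zero density error. For every positive weighting of the two targets, its loss is strictly lower than that of every member with a nonzero density error.

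Among the four sets compared by Yang et al. [9], this parent is the B⁴ optimized set. Its density residuals are comparatively large, so the hypotheses are more demanding and the change in distances is greater. The Bayesian optimized set is the more conservative choice, as it requires only a small deformation.

In either case, the construction reaches a target that no refit of the five B–O and B–B parameters can affect, namely the density of the boron-free glass. Nothing in the argument uses the Buckingham form, so it also applies to the models of Refs. [7,8].

### Effect on kinetics

With ordinary masses, $U_a$ has the equilibrium and metastable states described in Theorem 1, but its trajectories differ from the transformed ones. The difference can be bounded within transition state theory. The escape rate from $\Gamma=\{\psi<0\}$ is

$$\kappa=\sqrt{\frac{k_BT}{2\pi}}\;\frac{1}{Z_U(\Gamma,T)}\int\delta(\psi)\,|\nabla\psi|_{G^{-1}}\,e^{-U/k_BT}\,d\nu .$$

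For $U_a$ and the dividing surface $\psi\circ\Phi^{-1}=0$, changing variables only replaces $\nabla\psi$ by $J^{-\mathsf T}\nabla\psi$, with the norm taken at $\Phi(X)$. If the singular values of $J$ in the metric $G$ lie in $[e^{-\alpha},e^{\alpha}]$ on the surface, then

$$e^{-\alpha}\le\kappa_a/\kappa\le e^{\alpha}\quad\text{at every temperature.}$$

On a compact surface, $\alpha=O(|a|)$, because $J$ is smooth in $a$ and equals the identity at $a=0$. By contrast, a conventional refit changes barrier heights, and its effect on rates grows exponentially on cooling.

### Limitations

We have not computed the constants $a_m$ or verified Eq. (8) on simulated glasses. Both tasks require stored parent configurations, from which the constants follow by solving $F(a)=0$ in Eq. (9).

The exact statements about finite-rate quenches use the transformed mass tensor. For ordinary masses, we have proved the rate bound above, but not a bound on the final quenched structure.

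The potential has eight more parameters than its parent, so an exact fit to eight densities does not establish accuracy at other compositions. Agreement with diffraction data is not guaranteed to improve. The potential is also more expensive than a pair model, since each evaluation of Eq. (5) involves a Poisson solve. Finally, the results concern bulk cubic cells at zero pressure.

## Conclusions

We have constructed a family of constant-parameter potentials that share the energies of minima, the barriers and the zero-pressure free energies of any given parent, while their densities can be varied. The construction rests on a volume-changing flow whose Jacobian is cancelled exactly by the bond-stretching coordinates. Under an explicit condition on local composition, one member of the family matches every training density. It retains the boron speciation of the parent, apart from pairs near the coordination cutoff. Under these conditions, density and speciation need not compete in a transferable potential: the parent can be fitted to speciation, and the densities can then be set without another melt-quench simulation.
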